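# The sharp range of the $C^0$ estimate for the $L_p$ dual Minkowski problem with $-1<p<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider convex bodies in $\mathbb R^n$ that contain the origin and whose $L_p$ $q$th dual curvature measure has density between two given positive constants. For all $n\ge2$, $-1<p<1$ and $q>0$, we decide whether their diameters are bounded above and their volumes below. In $\mathbb R^3$ this holds exactly when $q>|p|$. In $\mathbb R^4$ it holds exactly when $p\le0$ and $q>2|p|$, and in higher dimensions it fails. For bodies with the origin in the interior it holds, in every dimension, exactly when $q\ne p$ and $q+(n-2)p>0$. This settles a problem of Böröczky, Chen, Liu and Saroglou.

## 1. Introduction

Let $\mathcal K_o^n$ be the class of convex bodies in $\mathbb R^n$ that contain the origin, possibly on the boundary. For $K\in\mathcal K_o^n$, let $h$ be its support function, $\nu$ the outer unit normal, and $A$ the area measure on $\partial K$. Put $R=\max_{x\in K}|x|=\max_{S^{n-1}}h$. On $\partial K$ we also write $h$ for $x\cdot\nu(x)$.

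For $p<1$ and $q>0$, the $L_p$ $q$th dual curvature measure of Lutwak, Yang and Zhang [11], normalized as in [2], is
$$\mu_K(\omega)=\widetilde C_{p,q,K}(\omega)=\int_{\nu^{-1}(\omega)}h^{1-p}|x|^{q-n}\,dA .$$
Let $\sigma$ be spherical Lebesgue measure. We say that **the $C^0$ estimate holds** in a class of bodies if, for every $\lambda>1$, there is $C=C(n,p,q,\lambda)$ such that within the class
$$\lambda^{-1}\sigma\le\mu_K\le\lambda\sigma\quad\Longrightarrow\quad R\le C\ \text{ and }\ |K|\ge C^{-1}.$$
Böröczky, Chen, Liu and Saroglou [2, Problem 1.1] asked whether it holds in $\mathcal K_o^n$ for $-1<p<1$ and $q>n-1$.

### Previous results

- In the plane, such estimates are due to Chen and Li [5] ($p=0$, $q>0$), Du [7] ($q=2$), and Kim and Lee [10] ($0<p<1$, $q\ge2$).
- In $\mathbb R^3$, Chen, Feng and Liu [4] treated $p=0$, $q=3$, and asked about higher dimensions. The main theorem of [2] covers $0\le p<1$, $q>2+p$.
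- The estimate is stated in [3, Theorem 1.6] for $-1<p<1$ and $q$ close to $n$, if either (a) the density is close to $1$, or (b) $n=3,4$. The same paper treats origin-symmetric bodies for $p<q<\min\{n,n+p\}$.
- Chen, Tang and Wang [6] treat smooth positive solutions in all dimensions for $1<q\le n$, $0<p<q$. They use a gradient estimate whose constant depends on the $C^1$ norm of the density. For $q<p$, smooth positive solutions are controlled by the maximum principle [8].
- For $n\ge3$, $q=n$ and $-n<p<-1$, the estimate fails, by examples of Jian, Lu and Wang [9].

### New results

**Theorem 1.** *Let $n\ge2$, $-1<p<1$ and $q>0$. The $C^0$ estimate holds in $\mathcal K_o^n$ if and only if*

- *$n=2$ and $q\ne p$; or*
- *$n=3$ and $q>|p|$; or*
- *$n=4$, $p\le0$ and $q>2|p|$.*

The failure in high dimensions comes from bodies with an edge through the origin. Call $K\in\mathcal K_o^n$ **regular** if $h$ vanishes at no more than one point of $S^{n-1}$. Equivalently, the origin is an interior point, or a boundary point with a unique supporting hyperplane.

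**Theorem 2.** *Let $n\ge2$, $-1<p<1$ and $q>0$. If*
$$q\ne p\quad\text{and}\quad q+(n-2)p>0, \tag{1}$$
*then the $C^0$ estimate holds for regular bodies. If (1) fails, the estimate fails even for bodies with the origin in the interior.*

Thus Problem 1.1 of [2] has a positive answer exactly when $p\le4-n$. For regular bodies its answer is always positive. In particular, for the cone-volume measure ($p=0$, $q=n$), the estimate holds in every dimension if the origin is interior, but fails in $\mathcal K_o^n$ for $n\ge5$. No symmetry or continuity of the density is assumed.

Theorem 1 contradicts one case of [3, Theorem 1.6(b)] as stated in the arXiv version, namely $n=4$, $0<p<1$. Explicit counterexamples are given in Section 6.1. By Theorem 2, the estimate in that case is valid for regular bodies. Our proofs do not use the results of [3].

## 2. Preliminaries

Put $d=n-1$ and let $B$ be the unit ball. We write $|\cdot|$ for Lebesgue measure in the appropriate dimension. Unless stated otherwise, constants, including those in $\lesssim$ and $\approx$, depend only on $n,p,q,\lambda$. Standard facts about convex bodies can be found in [12].

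Call $K\in\mathcal K_o^n$ a **$\gamma$-solution** if $\lambda^{-1}\gamma\sigma\le\mu_K\le\lambda\gamma\sigma$. Then $tK$ is a $t^{q-p}\gamma$-solution. In terms of the radial function $\rho$,
$$\mu_K(\omega)=\int_{\{u:\ \rho(u)>0,\ \nu(\rho(u)u)\in\omega\}}h^{-p}\rho^q\,d\sigma(u), \tag{2}$$
where $h$ is evaluated at the boundary point $\rho(u)u$.

The support function is differentiable $\sigma$-a.e. Where it is differentiable, $Dh(\nu)$ is the unique boundary point with normal $\nu$. Hence, for a $\gamma$-solution and any Borel $\Phi\ge0$,
$$\int_{\partial K}\Phi(x,\nu)\,h^{1-p}|x|^{q-n}\,dA\approx\gamma\int_{S^{n-1}}\Phi(Dh(\nu),\nu)\,d\sigma. \tag{3}$$
In particular, $\sigma(\{h=0\})=0$.

We use orthogonal coordinates $x=(x',x_n)\in\mathbb R^d\times\mathbb R$ and the convex function $v(y)=h(y,1)\ge0$. If $(y,1)$ is an outer normal at $x$, then
$$x'\in\partial v(y),\qquad x_n=v(y)-x'\cdot y. \tag{4}$$
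For bounded $y$ we have $v\approx h$, $dy\approx d\sigma$ and $dx'\approx dA$.

A convex function on an interval with values in $[0,s]$ has variation at most $2s$. So if $v\le s$ on a compact convex set $\Omega$ and $e$ is a unit vector, then
$$\int_\Omega|\partial_ev|\,dy\le2s\,\mathcal H^{d-1}(\Omega|e^\perp), \tag{5}$$
where $\Omega|e^\perp$ denotes the orthogonal projection.

**Lemma 3.** *Let $K$ be a $\gamma$-solution. For $s,t>0$ and $0<\eta<1$,*
$$\gamma\lesssim R^{q-n-p}|K|, \tag{6}$$
$$A\big(\{x\in\partial K:\ s/2<h\le s,\ \eta t\le|x|\le t\}\big)\le C_\eta\,\gamma s^pt^{n-q-1}. \tag{7}$$

*Proof.* Let $Re\in K$ with $|e|=1$. At boundary points with $\nu\cdot e\ge1/2$ we have $R/2\le h\le|x|\le R$. Thus (3) gives $\gamma\lesssim R^{q-n-p}\int h\,dA$, and $\int h\,dA=n|K|$. This proves (6), which is one half of the "basic estimate" of [2].

Cover the sphere by $2n$ charts $|y|\le\sqrt n$. By (4) and (5),
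$$\int_{\{h\le s\}}|Dh|\,d\sigma\lesssim s.$$
Now (3) with $\Phi=|x|\mathbf 1_{\{h\le s\}}$ gives (7). ∎

As in [2, 4], we measure bodies by their John ellipsoids. For $L\in\mathcal K_o^n$, write its John ellipsoid as $z+E$, where $E$ is centered and has semiaxes $r_1\le\dots\le r_n$. Since $0\in L$,
$$z+E\subset L\subset z+nE\subset2nE.$$
Hence $|L|\approx r_1\cdots r_n$ and $A(\partial L)\approx r_2\cdots r_n$.

Regularity enters the proof of Theorem 2 only through the next lemma.

**Lemma 4.** *Let $K$ be regular with $R\ge1$. Let $z+E$ be the John ellipsoid of $L=K\cap B$, and suppose $r_1\le1/(4n)$. Take the $x_n$-axis along the shortest axis of $E$, suitably oriented, and let $E'$ be the projection of $E$ to $\mathbb R^d$. Then $\partial K$ contains a graph over a translate $U$ of $\frac18E'$, at almost every point of which*
$$1\lesssim|x|\le1,\qquad0<h\le1,\qquad(y,1)\text{ is an outer normal for some }|y|\le32n.$$
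*Moreover, $|U|\approx|L|/r_1$.*

*Proof.* We have $r_n\approx1$. Let $e$ be a unit vector along the longest axis with $z\cdot e\ge0$. Put $z_0=\frac12z'+\frac14r_ne$ and $U=z_0+\frac18E'$. Then $x'\cdot e\ge r_n/8$ on $U$. Also $z_0+\frac14E'\subset\frac12L'\subset L'$, where $L'$ is the projection of $L$.

On $L$ we have $|x_n|\le2nr_1\le1/2$. So the vertical chords of $L$ over $\frac12L'$ lie in the open unit ball, and are therefore full chords of $K$. Their upper endpoints form the graph of a concave function $u$ with $|u|\le2nr_1$. At points of differentiability in $U$, concavity gives $|Du\cdot\xi|\le32nr_1$ for all $\xi\in E'$. Hence $|Du|\le32n$. The same holds for the lower graph.

The normals of the two graphs lie in opposite open hemispheres. By regularity, $h>0$ on at least one of the graphs. Orient the axis so that it is the upper one. ∎

## 3. The estimate for regular bodies when $p>0$

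Let $0<p<1$ and $q\ne p$. Divide a regular $1$-solution by its radius $R$. This gives a $\gamma$-solution $K\subset B$ that contains a unit vector, with $\gamma=R^{p-q}$.

Suppose $r_1\le1/(4n)$. Apply (7) to the graph in Lemma 4, sum over $s=2^{-j}$, and use (6):
$$\frac{|K|}{r_1}\lesssim|U|\lesssim\gamma\sum_{j\ge0}2^{-jp}\lesssim\gamma\lesssim|K|.$$
Thus $r_1\gtrsim1$ in all cases, so $|K|\approx1$ and $\gamma\lesssim1$. Since $h\le1$, formula (2) also gives
$$\gamma\gtrsim\int\rho^q\,d\sigma=q\int_K|x|^{q-n}dx\gtrsim1.$$
Hence $R^{p-q}\approx1$. The original body therefore has radius and volume comparable to $1$. ∎

## 4. The estimate for regular bodies when $p\le0$

In this section $-1<p\le0$ and $q+(n-2)p>0$. The series used above now diverges, and the following proposition replaces it.

**Proposition 5.** *There are $c_0>0$ and $\kappa\in(0,1)$ with the following property. Let $K$ be a regular $\gamma$-solution containing unit vectors $u_1,u_2$ with $|u_1-u_2|\ge1/2$. If $L=K\cap B$ satisfies $|L|\le c_0$, then*
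$$|L|/\gamma\lesssim|L|^\kappa.$$

*Proof.* Put $J=|L|/\gamma$. Let $w=r_1$ and $\ell=r_{n-1}$ be the smallest and the second largest John semiaxes of $L$. Since $w^n\lesssim|L|$, we can make $w$ small by choosing $c_0$ small. We prove that
$$J\lesssim\ell^{1+p}\qquad\text{if }\ell\le1/(20n), \tag{8}$$
$$J\lesssim w^{1/n}\ell^{-3}\qquad\text{if }n\ge3. \tag{9}$$
Use (8) when $\ell\le w^{1/(6n)}$, which always holds for $n=2$, and use (9) otherwise. This gives the proposition with $\kappa=(1+p)/(6n^2)$.

**Proof of (8).** Write $x=(\bar x,t)$, with $t$ along the longest axis. Then $|\bar x|\le2n\ell\le1/10$ on $L$. So one of $u_1,u_2$ has $t>3/4$ and the other has $t<-3/4$.

For $|t|\le1/2$, the section of $L$ at height $t$ lies in the open unit ball, so it equals the section $K_t$ of $K$. By Brunn's concavity theorem, $|K_t|\gtrsim|L|$ for these $t$.

Let $\Sigma=\partial K\cap\{1/4\le t\le1/2\}$ and write $\nu=(\bar\nu,\nu_t)$. On $\Sigma$, the inequalities $\nu\cdot(u_i-x)\le0$ give $|\nu_t|\lesssim\ell$, and hence $h\lesssim\ell$. Since $p>-1$, summing (7) over dyadic $s\lesssim\ell$ gives
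$$\int_\Sigma h\,dA\lesssim\gamma\sum_s s^{1+p}\lesssim\gamma\ell^{1+p}.$$
On the other hand, $h(\nu)\ge h_{K_0}(\bar\nu)$. The coarea formula and Minkowski's first inequality in $\mathbb R^d$ give
$$\int_\Sigma h\,dA\ge\int_{1/4}^{1/2}\!\int_{\partial K_t}h_{K_0}\Big(\frac{\bar\nu}{|\bar\nu|}\Big)d\mathcal H^{d-1}dt\ge d\int_{1/4}^{1/2}|K_t|^{1-1/d}|K_0|^{1/d}dt\gtrsim|L|.$$
This proves (8).

**Proof of (9).** We select a sublevel set of $v$ and bound its size from both sides.

*Step 1: parameters.* Fix $q'$ with
$$-(n-2)p<q'<\min\{q,n-2\}.$$
Fix $\varepsilon\in(0,1/2)$ so small that $d\varepsilon\le q'$ and, with $k=d+2\varepsilon$,
$$\beta:=q'+p(k-1)>0.$$
Since $2-2\varepsilon\le n-q'\le n-d\varepsilon$, we can write $n-q'=\theta_0+\theta_1+\dots+\theta_d$, where
$$\theta_0\in[0,1],\qquad\theta_1=\theta_2=1-\varepsilon,\qquad\theta_i\in[0,1-\varepsilon]\quad(i\ge3).$$
Finally, fix $\delta>0$ with $2\delta\le1+p$ and $2k\delta\le\beta$.

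*Step 2: the sublevel set.* Take the graph of Lemma 4. For $s=2^{-j}$, $j\ge0$, let $X_s\subset U$ be the set over which $s/2<h\le s$. These sets cover almost all of $U$, and $\sum_s s^\delta<\infty$. So we can fix $s$ with
$$\alpha:=|X_s|/|U|\gtrsim s^\delta. \tag{10}$$
Let
$$\Omega=\{y\in\mathbb R^d:\ |y|\le32n,\ v(y)\le64ns\}.$$
This convex set contains the normals over $X_s$, so it has positive measure by (3). Let $y_0+G$ be its John ellipsoid, with semiaxes $a_1\le\dots\le a_d\lesssim1$ in orthonormal directions $f_1,\dots,f_d$. Put $b=\prod_{i\ne2}a_i$.

*Step 3: a lower bound for $b$.* The two longest axes of $E$ span a plane in $\mathbb R^d$. Choose a unit vector $e$ in this plane with $e\perp f_1$. Enclosing $\Omega$ in a box, we get
$$\mathcal H^{d-1}(\Omega|e^\perp)\lesssim\sum_{i\ge2}|e\cdot f_i|\prod_{j\ne i}a_j\lesssim b.$$
The ellipsoid $U$ has width $\gtrsim\ell$ in direction $e$, so
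$$|\{x'\in U:|x'\cdot e|\le\tau\}|\lesssim\tau|U|/\ell.$$
Hence $|x'\cdot e|\gtrsim\alpha\ell$ on at least half of $X_s$. By (3), (4) and (5),
$$s^{1-p}\alpha^2\ell|U|\lesssim s^{1-p}\int_{X_s}|x'\cdot e|\,dx'\lesssim\gamma\int_\Omega|\partial_ev|\,dy\lesssim\gamma sb.$$
Since $|U|/\gamma\approx J/w$, this says
$$b\gtrsim\alpha^2s^{-p}\,\ell J/w. \tag{11}$$
If $a_1\le s$, then $b\lesssim s$. In that case (10) and (11) give $J\lesssim s^{1+p-2\delta}w/\ell\le w/\ell$, which implies (9). So assume $a_1>s$.

*Step 4: an upper bound for $b$.* This is a weighted form of the classical volume bound for sections in Monge–Ampère theory. Let $x\in\partial K$ have normal $(y,1)$ with $y\in y_0+\frac12G$. Then $y\pm\frac12a_if_i\in\Omega$, so (4) gives
$$|x'\cdot f_i|\lesssim s/a_i\quad(1\le i\le d),\qquad h\lesssim s,\qquad|x|\lesssim1.$$
Using $q'<q$, $|x|\ge h$, $|x|\ge|x'\cdot f_i|$ and $\theta_0\le1-p$, we obtain
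$$h^{1-p}|x|^{q-n}\lesssim h^{1-p}|x|^{q'-n}\lesssim s^{1-p-\theta_0}\prod_{i=1}^d|x'\cdot f_i|^{-\theta_i}.$$
Integrate over these points, where $dA\approx dx'$, and apply (3):
$$\gamma\prod_{i=1}^da_i\lesssim s^{1-p-\theta_0}\prod_{i=1}^d(s/a_i)^{1-\theta_i}=s^{q'-p}\prod_{i=1}^da_i^{\theta_i-1}.$$
Since $a_1\le a_2$ and all $a_i\lesssim1$,
$$\prod_{i=1}^da_i^{2-\theta_i}\gtrsim(a_1a_2)^{1+\varepsilon}\prod_{i\ge3}a_i^2\gtrsim b^{2+2\varepsilon}\gtrsim b^k.$$
Thus $\gamma b^k\lesssim s^{q'-p}$. Together with (10) and (11), this yields
$$\gamma(\ell J/w)^k\lesssim\alpha^{-2k}s^\beta\lesssim1.$$
Finally, $\gamma=|L|/J\gtrsim w^{n-2}\ell/J$. Hence $J^{k-1}\lesssim w^{1+2\varepsilon}\ell^{-k-1}$. As $2<k<n$, this implies (9). ∎

We now apply Proposition 5 across scales.

**Proposition 6.** *Every regular $1$-solution satisfies $|K\cap B|\gtrsim1$.*

*Proof.* The function $V(T)=|(T^{-1}K)\cap B|$ is nonincreasing, and $\sigma(\{\rho\ge T\})\le nV(T)$. We may assume $V(1)\le c_0$. Choose a unit vector $e$ with $Re\in K$, and put
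$$T_1=\sup\{\rho(u):\ u\in S^{n-1},\ |u-e|\ge1/2\}.$$
Suppose a boundary point $\rho(u)u\ne0$ has a normal $\nu$ with $\nu\cdot e\le-1/2$. Since $u\cdot\nu\ge0$, we have $|u-e|\ge1/2$, and so $\rho(u)\le T_1$. Apply (2) to this cap of normals and use $h^{-p}\le\rho^{-p}$:
$$1\lesssim\int_{\{\rho\le T_1\}}\rho^{q-p}d\sigma\lesssim\int_0^{T_1}T^{q-p}V(T)\,\frac{dT}T. \tag{12}$$

Fix $\theta\in(0,1)$ with $n\theta<q-p$. For $T\le1$,
$$V(T)\le\min\{|B|,T^{-n}V(1)\}\lesssim T^{-n\theta}V(1)^\theta.$$
For $1\le T<T_1$, Proposition 5 applies to the $T^{p-q}$-solution $T^{-1}K$. It gives $T^{q-p}V(T)\lesssim V(T)^\kappa$. In particular $V(T)\lesssim T^{p-q}$, and therefore
$$T^{q-p}V(T)\lesssim V(1)^{\kappa/2}\,T^{-\kappa(q-p)/2}.$$
Inserting both bounds into (12) gives $1\lesssim V(1)^\theta+V(1)^{\kappa/2}$. ∎

**The upper bound for $R$.** Let $K$ be a regular $1$-solution. Proposition 6 gives $|K|\gtrsim1$. It also shows that $K$ contains a ball $z+cB$ with $|z|\le1$ and $c\gtrsim1$.

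Put $S=A(\partial K)$. Since $\int z\cdot\nu\,dA=0$ and $z\cdot\nu\le1$, the part of $\partial K$ where $z\cdot\nu\ge-c/2$ has area at least $cS/(2+c)$. On this part, $h\ge z\cdot\nu+c\ge c/2$.

Let $r_i$ now be the John semiaxes of $K$, so that $r_n\approx R$. The body $K\cap\eta RB$ lies in a box with half-sides $\min\{2nr_i,\eta R\}$. Its surface area is thus $\lesssim r_2\cdots r_{n-1}\eta R\approx\eta S$.

Fix a sufficiently small $\eta$. Then a definite fraction of $\partial K$ satisfies both $c/2\le h\le R$ and $|x|\ge\eta R$. Summing (7) over the relevant dyadic $s$, for which $s^p\lesssim1$, gives
$$S\lesssim R^{n-q-1}\log(2+R).$$
Also $|K|\approx r_1S$ and $S\gtrsim r_1^{n-2}R$, so $R|K|^{n-2}\lesssim S^{n-1}$. With (6), we obtain
$$R^{1+(n-2)(n+p-q)}\lesssim R^{(n-1)(n-q-1)}\log^{n-1}(2+R).$$
This simplifies to
$$R^{\,q+(n-2)p}\lesssim\log^{n-1}(2+R).$$
Hence $R\lesssim1$. Together with Section 3, this proves the positive part of Theorem 2. ∎

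## 5. Automatic regularity in low dimensions

**Proposition 7.** *Every $1$-solution is regular in each of the following cases:*

- *$n=2$;*
- *$n=3$ and $q>\max\{p,0\}$;*
- *$n=4$ and $p\le0<q$.*

For $q=n$ and $p<4-n$, this is due to Bianchi, Böröczky and Colesanti [1]. We need general $q$ and the endpoint $n=4$, $p=0$.

*Proof.* In this proof constants may depend on $K$. Suppose $h$ vanishes at two distinct unit vectors. They are not antipodal, since $K$ has interior points. So $h$ vanishes on the arc between them. For $n=2$, this contradicts $\sigma(\{h=0\})=0$.

Let $n\in\{3,4\}$. Choose a chart $y=(\xi,z)\in\mathbb R^{n-2}\times\mathbb R$ in which $v(0,z)=0$ for $|z|\le b$, where $b>0$. Fix a smooth concave function $g:[-b,b]\to[0,1]$ that is positive inside, zero at $\pm b$, and affine near $\pm b$. For $t\ge0$, define
$$\Psi(t)=\max\{v(t\xi,z):\ |z|\le b,\ |\xi|\le g(z)\}.$$
This function is convex and $\Psi(0)=0$. It is positive for $t>0$, because $\{v=0\}$ is a null set. Hence it is strictly increasing. For $|z|<b$,
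$$v(\xi,z)\le\psi(\xi,z):=\Psi\big(|\xi|/g(z)\big).$$

Fix $t\in(0,1)$ at which $\Psi$ has a second-order Taylor expansion; almost every $t$ qualifies. Choose $y_0=(\xi_0,z_0)$ with $|\xi_0|\le tg(z_0)$ and $v(y_0)=\Psi(t)$. Positivity forces $\xi_0\ne0$ and $|z_0|<b$. Strict monotonicity then forces $|\xi_0|=tg(z_0)$.

Thus $\psi$ touches $v$ from above at $y_0$. It follows that $v$ is differentiable there, that $Dv(y_0)=D\psi(y_0)$, and that $Q=D^2\psi(y_0)\ge0$. With $x_0=Dh(y_0,1)$, we claim that
$$v(y_0)^{1-p}|x_0|^{q-n}\det Q\ge c>0, \tag{13}$$
where $c$ is independent of $t$.

This is the usual comparison argument. Let $\Pi$ be the second-order Taylor polynomial of $\psi$ at $y_0$, plus $\frac\delta2|y-y_0|^2$. Then $\Pi>v$ on a small punctured closed ball around $y_0$. Within this ball, the open sets $\omega_\tau=\{\Pi-\tau<v\}$ shrink to $y_0$ as $\tau\downarrow0$.

If an affine function $l$ supports $v$ at a point of $\omega_\tau$, then $\Pi-\tau-l$ is negative at that point and nonnegative on $\partial\omega_\tau$. So it has an interior minimum. This shows $\partial v(\omega_\tau)\subset D\Pi(\omega_\tau)$. The boundary points with normals in $\omega_\tau$ converge to $x_0\neq0$. Hence, for small $\tau$, (3) gives
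$$c|\omega_\tau|\le v(y_0)^{1-p}|x_0|^{q-n}|\partial v(\omega_\tau)|\le v(y_0)^{1-p}|x_0|^{q-n}\det(Q+\delta I)\,|\omega_\tau|.$$
Letting $\delta\to0$ proves (13).

Put $u=\xi_0/|\xi_0|$. Use the basis $(u,0)$, $(tg'(z_0)u,1)$, completed when $n=4$ by a unit vector orthogonal to both. This basis has determinant $\pm1$. The corresponding diagonal entries of $Q$ are
$$\frac{\Psi''}{g^2},\qquad\frac{t|g''|\Psi'}g,\qquad\text{and, if }n=4,\quad\frac{\Psi'}{tg^2}.$$
Since $g''$ vanishes near the zeros of $g$, Hadamard's inequality gives
$$\det Q\le Ct^{4-n}(\Psi')^{n-2}\Psi''.$$

Let $m=\min\{q,1\}$. We have $\Psi'\le|Dv(y_0)|\le|x_0|\le R$, so $|x_0|^{q-n}\le C(\Psi')^{m-n}$. Therefore (13) implies
$$(\Psi')^{m-1}\Psi''\ge c\,t^{n-4}\Psi^{p-1}\Psi'\qquad\text{for a.e. }t\in(0,1).$$
The function $(\Psi')^m$ is nonnegative and nondecreasing, and $t^{n-4}$ is nonincreasing. Integration gives
$$\Psi'(t)^m\ge c\,t^{n-4}\int_0^{\Psi(t)}s^{p-1}ds.$$
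If $p\le0$, the right side is infinite, which is absurd.

If $n=3$ and $p>0$, we get $\Psi^{-p/m}\Psi'\ge c\,t^{-1/m}$. The left side is integrable at $0$ because $p<m$. The right side is not, because $m\le1$. This is again a contradiction. ∎

## 6. Counterexamples

Both constructions use bodies of revolution. Parametrize a meridian by $(X(\theta),\zeta(\theta))$, $0\le\theta\le\pi$. Here $X$ is the distance from the axis, $\zeta$ is the height, and $(\sin\theta,-\cos\theta)$ is the outer normal. If $\varrho$ is the radius of curvature of the meridian, then
$$X'=\varrho\cos\theta,\qquad\zeta'=\varrho\sin\theta,\qquad h=X\sin\theta-\zeta\cos\theta. \tag{14}$$
The other principal radii equal $X/\sin\theta$. In this section constants depend only on $n,p,q$.

### 6.1. Thin wedges

**Proposition 8.** *Let $-1<p<1$, $q>0$ and $q\ne p$. Suppose either* (i) *$n\ge4$ and $p>4-n$, or* (ii) *$n=3$ and $q<p$. Then the $C^0$ estimate fails in $\mathcal K_o^n$.*

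We take a body $P\subset\mathbb R^d$ and thicken it by an amount proportional to $\varepsilon x_d$. The two large faces pass through the origin and carry no mass. The exponent $a$ in case (i) is that of a local Pogorelov-type example in [1, Section 3].

*Proof.* **The base $P$.** Put
$$a=\frac{n-2+p}2\ \text{ in case (i)},\qquad a=\frac{1-q}{p-q}\ \text{ in case (ii)}.$$
In both cases $a>1$. Choose a smooth positive $\varrho$ on $(0,\pi]$ that equals $\theta^{a-2}$ near $0$ and is constant near $\pi$. Solve (14) with $\zeta(0)=0$ and $X(\pi)=0$. By adding a bump to $\varrho$ on one side of $\pi/2$, arrange that
$$X(0)=-\int_0^\pi\varrho\cos\theta\,d\theta$$
is positive in case (i) and zero in case (ii).

Rotating about the $e_d$-axis and taking the convex hull gives a body $P\subset\{x_d\ge0\}\subset\mathbb R^d$. Its support function on the sphere is
$$h_P=X(0)\sin\theta+\int_0^\theta\varrho(\phi)\sin(\theta-\phi)\,d\phi.$$
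On $\mathbb R^d$, the function $h_P$ vanishes exactly on the ray spanned by $-e_d$. It is smooth elsewhere and nondecreasing in the last variable.

Let $R_1=\varrho,R_2,\dots,R_{d-1}$ be the principal radii of $P$. For $0<\theta\le\pi$ we have $\partial_dh_P=\zeta\approx\theta^a$ and $R_1\approx\theta^{a-2}$. In addition:

- in case (i), $h_P\approx\theta$, $|Dh_P|\approx1$, and $R_i\approx\theta^{-1}$ for $i\ge2$;
- in case (ii), $h_P\approx\theta^a$ and $|Dh_P|\approx\theta^{a-1}$.

Consequently, on $S^{d-1}\setminus\{-e_d\}$,
$$R_i\gtrsim\zeta,\qquad h_P^{1-p}|Dh_P|^{q-n}\,\zeta\prod_{i=1}^{d-1}R_i\approx1. \tag{15}$$
Indeed, the exponent of $\theta$ in the product is $2a-(n-2+p)=0$ in case (i), and $a(q-p)+1-q=0$ in case (ii).

**The thickening.** Put $m=n-3+p>0$ and
$$N_0(r,t)=\frac14\int_0^{2\pi}|r\sin\phi-t\cos\phi|\,|\cos\phi|^m\,d\phi.$$
This is a norm on $\mathbb R^2$, even in $r$. On the unit circle it satisfies $N_0''+N_0=|\cos\phi|^m$. So it is $C^2$ away from $0$, and its Hessian at a unit vector $(r,t)$ has eigenvalues $0$ and $|r|^m$.

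For $(Y,t)\in\mathbb R^d\times\mathbb R$, define the norm $N(Y,t)=N_0(|Y|,t)$ and the map
$$\Xi(Y,t)=(Y-\varepsilon N(Y,t)e_d,\ t).$$
For small $\varepsilon>0$, this is a positively homogeneous, $2$-bi-Lipschitz bijection of $\mathbb R^n$. Define $H\ge0$ by
$$H(\Xi(Y,t))=h_P(Y). \tag{16}$$

The inverse of $\Xi$ replaces the coordinate $\xi_d$ by a number $Z(\xi)$ and leaves the others unchanged. We have
$$Z(\xi)\le z\iff\xi_d+\varepsilon N(\xi_1,\dots,\xi_{d-1},z,\xi_n)\le z.$$
So $Z$ has convex epigraph. As $h_P$ is convex and nondecreasing in its last variable, $H(\xi)=h_P(\xi_1,\dots,\xi_{d-1},Z(\xi))$ is convex. It is therefore the support function of a compact convex set $K_\varepsilon\ni0$.

The zero set of $H$ lies in the plane spanned by $e_d$ and $e_n$, so it is $\sigma$-null. Outside this zero set, $H$ is $C^2$.

**The density.** Regard $h_P$ as a function of $(Y,t)$, and write $H_d=\partial_dH$. Differentiating (16) where $H>0$ gives
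$$D\Xi^{\mathsf T}DH=Dh_P,\qquad D\Xi^{\mathsf T}(D^2H)D\Xi=D^2h_P+\varepsilon H_d\,D^2N=:M.$$
In particular,
$$|DH|\approx|Dh_P|,\qquad H_d=\frac\zeta{1-\varepsilon\partial_dN}\approx\zeta,\qquad|\partial_nH|\lesssim\varepsilon.$$

Take $r^2+t^2=1$, where $r=|Y|>0$, and evaluate the quantities in (15) at $Y/r$. The matrix $M$ splits into two orthogonal blocks.

- On $Y^\perp\subset\mathbb R^d$, its $n-2$ eigenvalues are $(R_i+\varepsilon H_d\,\partial_rN_0)/r\approx R_i/r$.
- On the plane spanned by $(Y,0)$ and $e_n$, its eigenvalues are $0$ and $\varepsilon H_dr^m$.

The singular values of $D\Xi$ lie in $[1/2,2]$, so the ordered eigenvalues of $D^2H$ are comparable to those of $M$. In particular, $D^2H$ has rank $n-1$, and $K_\varepsilon$ has interior points.

On $\{H>0\}$, the density of the surface area measure is the product of the nonzero eigenvalues of $D^2H$. Since $|\Xi(Y,t)|\approx1$, the density of $\mu_{K_\varepsilon}$ at $\Xi/|\Xi|$ is comparable to
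$$(rh_P)^{1-p}|Dh_P|^{q-n}\cdot\varepsilon\zeta r^m\cdot r^{-(n-2)}\prod_iR_i\approx\varepsilon.$$
Here we used (15) and $1-p+m-(n-2)=0$. The set $\{H=0\}$ has $\mu_{K_\varepsilon}$-measure zero because $p<1$. Thus $\mu_{K_\varepsilon}\approx\varepsilon\sigma$ on the whole sphere.

Finally, $\max_{S^{n-1}}H\approx1$, while $H(\pm e_n)\lesssim\varepsilon$. Hence $|K_\varepsilon|/R(K_\varepsilon)^n\lesssim\varepsilon$. This ratio is invariant under dilation. The bodies $\varepsilon^{-1/(q-p)}K_\varepsilon$ have densities between two fixed positive constants, so they violate the estimate as $\varepsilon\to0$. ∎

### 6.2. Long cones with rounded ends

**Proposition 9.** *Let $n\ge3$, $-1<p<0$ and $0<q\le-(n-2)p$. There are bodies with the origin in the interior, with $\mu_K\approx\sigma$, and with arbitrarily large diameter.*

*Proof.* Put $b=n-2-q$ and $k=n-2-p$, so that $0<b<k$. For large $T$, let
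$$\varepsilon=T^{-(q-p)/(n-1)},\qquad\delta=\varepsilon^{-1/p}<\varepsilon,\qquad h_*=\delta T.$$
The assumption on $q$ says precisely that $h_*\ge1$. Also
$$h_*^{-p}\varepsilon^{n-2}T^q=1,\qquad h_*^kT^{-b}=(\delta/\varepsilon)^{n-2}\le1. \tag{17}$$
We construct a $C^1$ convex meridian in three parts. On each part we check that the density
$$F=h^{1-p}|x|^{q-n}\varrho\,(X/\sin\theta)^{n-2}$$
is comparable to $1$. The junctions have zero area and carry no mass.

**The middle.** For $1\le r\le T$, set
$$G(r)=(r^{-b}+h_*^{-k})^{-1/k},\qquad g(r)=G(r)\big(1+(r/T)^q\big).$$
These functions increase, with $g(1)\approx1$ and $g(T)\approx h_*$. Moreover,
$$\frac{rG'}G=\frac bk\,r^{-b}G^k\le\frac bk<1,\qquad\frac{rg'}g\approx r^{-b}G^k+(r/T)^q. \tag{18}$$
Define
$$\phi(r)=g(r)+r\Big(\varepsilon+\int_r^T\frac{g'(t)}t\,dt\Big).$$
Then $\phi-r\phi'=g$, $\phi''=-g'/r<0$ and $\phi'(T)=\varepsilon$.

For $t\ge r$, (18) gives $tg'(t)\lesssim g(t)\le2g(r)(t/r)^{b/k}$. It follows that $\phi\approx g+\varepsilon r\lesssim r$ and $0<\phi'\lesssim1$.

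Take $(X,\zeta)=(\phi(r),r-1)$. On this arc,
$$\sin\theta\approx1,\qquad|x|\approx r,\qquad h\approx g+\phi'\approx g,\qquad\varrho\approx r/g'.$$
Using (17) and (18), we find
$$F\approx\frac g{rg'}\,g^{-p}r^{-b}\phi^{n-2}\approx\frac{r^{-b}G^k+(G/h_*)^{-p}(r/T)^q}{r^{-b}G^k+(r/T)^q}.$$
Since $r^{-b}G^k+(G/h_*)^k=1$, either $r^{-b}G^k\ge1/2$ or $G\approx h_*$. In both cases $F\approx1$.

**The lower end.** At $r=1$, continue the meridian by the tangent circle centered on the axis. With $\phi,\phi'$ evaluated at $1$, its center has height $\phi\phi'$ and its radius is $\phi\sqrt{1+\phi'^2}$. The radius exceeds this height by an amount comparable to $1$. So $h$, $|x|$ and all principal radii are comparable to $1$ on this cap, and $F\approx1$.

**The upper end.** At $r=T$ the normal angle is $\theta_1=\operatorname{arccot}\varepsilon$. There $X\approx\varepsilon T$, $\zeta\approx T$ and $h\approx\delta T$. Put $\tau=\delta+\theta-\theta_1$ and continue by (14) with
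$$\varrho=\varepsilon T\tau^{p-1}\ \text{ on }[\theta_1,\pi/2],\qquad\varrho=c_*\varepsilon T\tau^{p-1}\ \text{ on }(\pi/2,\pi].$$
Choose $c_*>0$ so that $X(\pi)=0$.

We have $\int_{\theta_1}^\pi\tau^{p-1}d\theta\lesssim\delta^p=1/\varepsilon$. On the first interval $0\le\cos\theta\le\varepsilon$, so $X\approx\varepsilon T$ there. On the second interval $|\cos\theta|\le\tau$, and $p>-1$ gives
$$\int_{\pi/2}^\pi\tau^{p-1}|\cos\theta|\,d\theta\approx1.$$
Therefore $c_*\approx1$. Throughout this end, $X/\sin\theta\approx\varepsilon T$ and $|x|\approx\zeta\approx T$.

On $[\theta_1,3\pi/4]$ we have $h'=X\cos\theta+\zeta\sin\theta\approx T$. On $[3\pi/4,\pi]$ we have $h\approx T$. Hence $h\approx T\tau$ throughout, and
$$F\approx(T\tau)^{1-p}T^{q-n}(\varepsilon T)^{n-1}\tau^{p-1}=\varepsilon^{n-1}T^{q-p}=1.$$
The resulting body has $h>0$ everywhere, $\mu_K\approx\sigma$, and diameter comparable to $T$. ∎

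## 7. Proofs of the theorems

If $q=p$, every centered ball has $\mu_K=\sigma$, so the estimate fails.

*Theorem 2.* Under (1), the estimate was proved in Sections 3 and 4. If (1) fails, then either $q=p$ or Proposition 9 applies. ∎

*Theorem 1.* In each listed case, (1) holds and every $1$-solution is regular by Proposition 7. So Theorem 2 gives the estimate.

Conversely, (1) is necessary by Theorem 2. The unlisted cases that satisfy (1) are $n=3$ with $q<p$, $n=4$ with $p>0$, and $n\ge5$. Proposition 8(ii) covers the first. In the other two, $p>4-n$, so Proposition 8(i) applies. ∎
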